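\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Sym}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title[Reduced Weyl asymptotics with sharp remainder]{Reduced Weyl asymptotics with sharp remainder for singular group actions and rough domains}
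\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act orthogonally on $\R^n$, or isometrically on a closed manifold, and let $X$ be any bounded invariant open set. Consider the Dirichlet realization in $X$ of an invariant elliptic pseudodifferential operator of order $2m$. We show that the number of its eigenvalues up to $\lambda=h^{-2m}$ in a given isotypic component differs from the Weyl term by $O(h^{1-d}+h^{-d}\omega(h))$. Here $d=\dim X/G$, and $\omega(h)$ is the volume, measured in the orbit space, of the inner boundary layer of width $h$. Nothing is assumed about the singular orbits or the boundary, and neither term can be improved. In particular, on closed manifolds and on Lipschitz domains the remainder is $O(\lambda^{(d-1)/2m})$, with no logarithm. The proof rests on an inclusion--exclusion principle for determinants of dissipative operators.
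\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be either $\R^n$, acted upon by a compact group $G\subset \mathrm O(n)$, or a closed connected Riemannian manifold of dimension $n$ with an isometric action of a compact Lie group $G$. Fix a bounded invariant open set $X\subset M$. On a closed manifold, $X=M$ is allowed. Suppose that $A_0$ is a symmetric classical pseudodifferential operator on $M$ of real order $2m>0$ which commutes with $G$, and that its principal symbol satisfies
\begin{equation}\label{ell}
a_{2m}(x,\xi)\geq C_0|\xi|^{2m},\qquad x\in X,
\end{equation}
with $C_0>0$. The form $(A_0u,u)$ on $C_c^\infty(X)$ is then bounded below, and the associated Friedrichs extension $A$ in $L^2(X)$ has discrete spectrum. Given an irreducible representation $\rho_\chi$ of $G$ with character $\chi$ and dimension $d_\chi$, we write $N_\chi(\lambda)$ for the number of eigenvalues $\leq\lambda$ of $A$ in the $\chi$-isotypic component of $L^2(X)$, counted with multiplicity.

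Our aim is to determine the size of the remainder in Weyl's law for $N_\chi(\lambda)$. Let $H_0$ be a principal isotropy group, $\kappa=\dim G/H_0$, and $M_\reg$ the union of the principal orbits. The quotient $M_\reg/G$ is a Riemannian manifold of dimension $d=n-\kappa$. We assume $d\geq1$, and volumes of subsets of $M/G$ will always refer to this manifold. The zero level $\Omega_0\subset T^*X$ of the momentum map consists of the covectors annihilating the orbits. Over the principal orbits, $\Omega_0/G$ is the cotangent bundle of $(X\cap M_\reg)/G$, and we equip it with Liouville measure. Put
\[
c_\chi=\frac{d_\chi[\rho_{\chi|H_0}:1]}{(2\pi)^d}\vol\big([a_{2m}^{-1}((-\infty,1])\cap\Omega_0]/G\big),
\]
where $[\rho_{\chi|H_0}:1]$ is the dimension of the space of $H_0$-fixed vectors, and
\[
\delta(x)=\dist(x,M\setminus X),\qquad \partial_hX=\{x\in X:\delta(x)<h\},\qquad \omega(h)=\vol(\partial_hX/G).
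\]
We shall prove in Theorem \ref{main} that
\begin{equation}\label{result}
\big|N_\chi(\lambda)-c_\chi\lambda^{d/2m}\big|\leq C\big(\lambda^{(d-1)/2m}+\lambda^{d/2m}\,\omega(\lambda^{-1/2m})\big),\qquad\lambda\geq1,
\end{equation}
for every action and every $X$. If $X$ is a closed manifold or a Lipschitz domain, the right hand side is $O(\lambda^{(d-1)/2m})$.

The obstacle to such an estimate is the same at the boundary and at the singular orbits. At distance $r$ from either of them, the local Weyl law has a relative error of order $h/r$, where $h=\lambda^{-1/2m}$, and integration across a set of codimension one produces a logarithm. We avoid local Weyl laws, and express the counting function by the argument of the determinant of a dissipative operator. If all undamped waves travel into a common half space, a complex shift of the momentum computes this argument without loss. The general case follows by inclusion--exclusion. Indeed, if $w_+$ and $w_-$ are disjointly supported damping terms, then the symbols $\diag(t+iw_++iw_-,t)$ and $\diag(t+iw_+,t+iw_-)$ are conjugate by a smooth rotation. This gives a sharp Weyl law for symbols which are merely of bounded variation in $x$ (Theorem \ref{core}). The reduced problem is brought into this form by cutting the orbit space into pieces of finite total perimeter.

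Without symmetry, the sharp remainder on closed manifolds is due to H\"ormander \cite{Ho}. The leading term of $N_\chi(\lambda)$ was found by Donnelly \cite{Do} and by Br\"uning and Heintze \cite{BH}. Early remainder estimates, which are sharp when all orbits have the same dimension, can be found in these papers and in \cite{Br}. For general actions of connected groups on closed manifolds, Ramacher \cite{Ra} obtained the remainder $O(\lambda^{(d-1)/2m}(\log\lambda)^{\nu})$, with $\nu$ bounded by the number of orbit types. Bounded domains in $\R^n$ were treated in \cite{RaI} for finite groups, and by Cassanas and Ramacher \cite{CR} for compact ones. The main theorem of \cite{CR} asserts the remainder $O(\lambda^{(d-1/4)/2m})$, provided that the non-principal orbits lie in a proper subspace, that $0\notin\partial X$, and that
\begin{equation}\label{mink}
\vol\{x\in M:\dist(x,\partial X)<h\}=O(h).
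\end{equation}

For the Dirichlet Laplacian and trivial $G$, the remainder $O(\lambda^{(n-1)/2}\log\lambda)$ goes back to Courant \cite{Co}. Its extensions to rough sets are studied in \cite{La,NS,JL}. The logarithm was removed for smooth boundaries by Seeley \cite{Se}, and by Ivrii \cite{Iv2} in the case of fractional Laplacians. Bronstein and Ivrii \cite{BI,Iv1} gave sharp asymptotics for differential operators under weak regularity assumptions.\footnote{These papers are quoted in \cite{CR} in connection with condition \eqref{mink}. In \cite{FL}, the hypothesis on the boundary in their two-term formula is described as a $C^1$ Dini condition.} On Lipschitz domains, Frank and Larson \cite{FL} proved two-term asymptotics for Riesz means of any positive order. For rectifiable Jordan domains in the plane, Baur \cite{Ba}, building on work of Tang and Wang, has recently expressed the remainder exactly as a sum of eigenphases.

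Let us compare \eqref{result} with these results. On closed manifolds it removes the logarithms from \cite{Ra}. On domains it removes the restrictions of \cite{CR} on the action and on the origin, and replaces the gain $1/4$ by the optimal gain $1$ as soon as $\omega(h)=O(h)$. It is essential here to measure the boundary layer in the orbit space. Under \eqref{mink} alone we obtain the gain $1/(\kappa+1)$, and Proposition \ref{example} shows that this exponent is best possible. In particular, for $\kappa\geq4$ the boundary hypothesis in \cite{CR} has to be strengthened. For trivial $G$, we obtain in Theorem \ref{laplace} a logarithm-free bound for the Dirichlet Laplacian on every bounded open set, with a constant depending only on the dimension. We know of no earlier bound of this kind. Second terms and uniformity in $\chi$ are not considered.

Some of the devices used below are borrowed. The truncated complex shift comes from the commutator method of Mourre \cite{Mo}, in the form given by Jensen, Mourre and Perry \cite{JMP}. Lemma \ref{pleijel} is modelled on the Tauberian inequality of Pleijel \cite{Pl}, and rotating two direct summands into each other is a familiar trick in $K$-theory. Induction over isotropy groups by means of slices and dilations is also used in \cite{BH2,Ra}.

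\section{Reduced spectral asymptotics and the comparison operators}\label{sec2}

We begin by enclosing the counting function between the negative indices of two bounded operators. For a symmetric operator $S$ and a subspace $V$ of its domain, let $\Ncal(S,V)$ be the largest dimension of a subspace of $V$ on which $S$ is negative definite. We omit $V$ if it is the whole space. We write $\jb{u}=(1+|u|^2)^{1/2}$, and $\check a(x,u)$ for the inverse Fourier transform of $a(x,\xi)$ in $\xi$, normalized so that $a(x,D)$ has the kernel $\check a(x,x-y)$.

We may assume that $M$ is closed, since a large ball in $\R^n$ embeds equivariantly and isometrically into $S^n$ with a suitable $\mathrm O(n)$-invariant metric. Choose invariant real smooth functions with $\beta_1^2+\beta_2^2=1$, such that $\beta_1=1$ near $\overline X$ and $a_{2m}>0$ over the support of $\beta_1$. The operator $\beta_1A_0\beta_1+\beta_2(1-\Delta)^m\beta_2$ has positive principal symbol on all of $M$, and it has the same form as $A_0$ on $C_c^\infty(X)$. By the min-max principle, the spectrum of $A$ is therefore discrete. Adding a multiple of a spectral projection of finite rank changes $N_\chi$ by $O(1)$. Thus we assume from now on that $A_0$ is elliptic on $M$ and that $A_0\geq1$. After this normalization, no constant will depend on $X$.

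Let $(\rho,W)$ be the unitary representation dual to $\rho_\chi$, and $N=\dim W^{H_0}=[\rho_{\chi|H_0}:1]$. A superscript $G$ will indicate the functions with $u(gx)=\rho(g)u(x)$. Put
\[
h=\lambda^{-1/2m}\leq1,\qquad P=h^{2m}A_0.
\]
The $\chi$-isotypic component of $L^2(X)$ is $L^2(X;W)^G\otimes W^*$. Hence the number of eigenvalues $<\lambda$ of $A$ in this component is
\begin{equation}\label{var}
N_\chi(\lambda-0)=d_\chi\,\Ncal\big(P-1,C_c^\infty(X;W)^G\big).
\end{equation}
The next definition will also be used for non-compact manifolds and for other groups.

\begin{definition}
Let $K:M\times M\to\End W$ be a smooth kernel and $k$ an invariant scalar function on $T^*M$, both depending on $h\in(0,1]$ and possibly on further parameters. We call $K$ \emph{admissible with symbol} $k$ if $K(gx,gy)=\rho(g)K(x,y)\rho(g)^{-1}$, if $K=O(h^\infty)$ in $C^\infty$ off the diagonal, and if in each coordinate patch the kernel of the operator $K$ with respect to Lebesgue measure has the form
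\begin{equation}\label{adm}
h^{-n}(\check k+hk_1)\big(x,(x-y)/h\big).
\end{equation}
Here $\check k(x,u)$, $k_1(x,u)$ and all their derivatives are required to be $O(\jb u^{-\infty})$ as long as $x$, and in the case of $k_1$ also $x-hu$, stays in a compact subset of the patch. All bounds are to be uniform in the parameters.
\end{definition}

\begin{lemma}\label{func}
If $f\in C_c^\infty([0,\infty))$ is constant near $0$, then $f(P)$ is admissible with symbol $f(a_{2m})$.
\end{lemma}

\begin{proof}
By Seeley's theorem on complex powers, $A_0^{1/2m}$ is a classical elliptic operator of order one. We use the theorem of Strichartz \cite{St}, see also \cite[Theorem 4.3.1]{So}. It says that for a symbol $F\in S^\mu(\R)$ the operator $F(A_0^{1/2m})$ is pseudodifferential of order $\mu$, and that its local symbols equal $F(a_{2m}^{1/2m})$ modulo $S^{\mu-1}$. On the symbols $F$ which are constant on a fixed neighborhood of $0$, the remainder and the off-diagonal part of the kernel depend continuously on $F$, by the closed graph theorem. Both vanish if $F$ is constant.

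Take $F_h(s)=f(h^{2m}|s|^{2m})$. The family $h^{-\mu}F_h$ is bounded in $S^\mu$ for $\mu\leq0$, and $h^{-\mu}(F_h-f(0))$ is bounded in $S^\mu$ for $\mu\geq0$. Thus the kernel of $f(P)$ is $O(h^\infty)$ off the diagonal, and the remainder $r_h$ is $O(h^\mu)$ in $S^{\mu-1}$ for every real $\mu$. With $\mu=1+|\beta|-q$ we get
\[
|\partial_x^\alpha\partial_\xi^\beta[r_h(x,\xi/h)]|\leq C_{\alpha\beta q}\,h\,|\xi|^{-q}\qquad\text{for all }q\geq0,
\]
which gives \eqref{adm}.
\end{proof}

By a \emph{profile} we mean a smooth real function $f$ on $[0,\infty)$ which has the sign of $s-1$, is constant near $0$, equals $s-1$ near $1$, and equals $1$ near infinity.

\begin{proposition}\label{compare}
There are fixed profiles $f_\pm$ and an invariant self-adjoint operator $E$ whose kernel satisfies
\begin{equation}\label{Ebound}
|E(x,y)|\leq C_qh^{-n}\jb{\dist(x,y)/h}^{-q}\jb{\delta(x)/h}^{-q}\qquad\text{for all }q,
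\end{equation}
such that
\[
\Ncal\big(f_-(P)+E,L^2(X;W)^G\big)\leq\Ncal\big(P-1,C_c^\infty(X;W)^G\big)\leq\Ncal\big(f_+(P),L^2(X;W)^G\big).
\]
\end{proposition}

\begin{proof}
For the second inequality take any profile with $f_+(s)\leq s-1$. For the first one, let $f$ be a profile with $f(s)\geq s-1$ on $[0,2]$. Choose smooth functions $\psi,\psi_1$ with values in $[0,1]$, equal to $1$ on $[0,5/4]$ and $[0,3/2]$, and supported in $[0,3/2]$ and $[0,2]$, respectively. If $l\geq m$ is an integer and $C$ is large, then $P\leq C(1-h^2\Delta)^l$. Since $s-1\leq f(s)+s(1-\psi_1(s))^2$, it follows that
\[
P-1\leq S:=f(P)+C(1-\psi_1(P))(1-h^2\Delta)^l(1-\psi_1(P)).
\]
Mollifying the characteristic function of $\{\delta>h/2\}$ with a normalized function of the distance, we obtain a real invariant $\varphi\in C_c^\infty(X)$ with $\varphi=1$ on $\{\delta\geq h\}$ and $\nabla^j\varphi=O(h^{-j})$. Put $\Psi=\psi(P)$ and
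\[
B=\Psi\varphi S\varphi\Psi+1-\Psi^2.
\]
If $v\in L^2(X;W)^G$ and $(Bv,v)<0$, then $u=\varphi\Psi v\in C_c^\infty(X;W)^G$ satisfies $((P-1)u,u)<0$. This proves the first inequality with $B$ in place of $f_-(P)+E$.

Now $\Psi S\Psi=\Psi^2f(P)$. Hence $B=f_-(P)+E$ with the profile $f_-=\psi^2f+1-\psi^2$ and
\[
E=-\Psi(1-\varphi)S\varphi\Psi-\Psi S(1-\varphi)\Psi.
\]
Consider the kernels $F$ with $(h\nabla)^jF=O(h^{-n}\jb{\dist(x,y)/h}^{-\infty})$ for all $j$. They form an algebra which is stable under multiplication by $\varphi$ and $h^2\Delta$. By Lemma \ref{func}, it contains $\Psi$, $\Psi S$ and $S\varphi\Psi$. As $1-\varphi$ is supported in $\{\delta\leq h\}$, we obtain \eqref{Ebound}.
\end{proof}

\section{Phase analysis for symbols of bounded variation}\label{sec3}

The group plays no role in this section. We fix $d,N\geq1$ and work in $L^2(\R^d;\C^N)$. All objects may depend on a parameter ranging over an arbitrary set, and one of them is a number $\Lambda>0$ which measures the permitted error. Constants and $O$-terms are uniform in the parameter. We identify operators with their kernels, write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and put
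\[
|K|_q=\iint\jb{x-y}^q|K(x,y)|\,dx\,dy,\qquad \tau(a)=\frac N{(2\pi)^d}\iint a(x,\xi)\,dx\,d\xi.
\]

\begin{definition}
A kernel $K$ is \emph{localized} if $|K(x,y)|\leq C_q\jb{x-y}^{-q}$ for all $q$. It is \emph{negligible} if, in addition, $|K|_q\leq C_q\Lambda$ for all $q$. It is \emph{band-limited} if $K=\psi(D)K\psi(D)$ for some $\psi\in C_c^\infty(\R^d)$ independent of the parameter.

The class $\Sym$ consists of the measurable scalar functions $a(x,\xi)$ which are smooth in $\xi$, vanish for $|\xi|\geq C$, vanish for $x$ outside a set of finite measure (on which no bound is imposed), and satisfy for all $q$ and all $|w|\leq1$
\begin{equation}\label{BV}
\|a(x,\cdot)\|_{C^q}\leq C_q,\qquad\int\|a(x+w,\cdot)-a(x,\cdot)\|_{C^q}\,dx\leq C_q\Lambda.
\end{equation}
A \emph{symbol} is a function $t=t_\infty+a$, with $a\in\Sym$ and a number $t_\infty=O(1)$. We write $T\sim t$ if $T-t_\infty$ is band-limited and $T-t_\infty-a(x,D)$ is negligible.
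\end{definition}

The localized kernels form a $*$-algebra of uniformly bounded operators, in which the negligible ones form a $*$-ideal. Derivatives of symbols with respect to $\xi$, and smooth functions of symbols, are again symbols. By the triangle inequality, the integral in \eqref{BV} is $O(\jb w\Lambda)$ for all $w$.

In this section, $\psi$ stands for $\psi(D)$, where $\psi\in C_c^\infty(\R^d)$ is real and equals $1$ on a sufficiently large ball. Writing $\psi K\psi$ as an integral over $(x,y)$ of operators of rank at most $N$, one finds
\begin{equation}\label{trace}
\|\psi K\psi\|_1\leq C|K|_0,\qquad\tr\big(\psi\,a(x,D)\,\psi\big)=\tau(a).
\end{equation}
In particular, $T-t_\infty$ is of trace class if $T\sim t$. For a unit vector $v$ we put $\partial_vt=v\cdot\nabla_\xi t$ and $\partial_vT=-i[v\cdot x,T]$. The latter operation multiplies kernels by $-iv\cdot(x-y)$ and commutes with taking adjoints.

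\begin{lemma}\label{calc}
\textup{(a)} For every symbol $t$ there is an operator $T\sim t$. If $T\sim t$ and $T'\sim t'$, then $TT'\sim tt'$, $T^*\sim\bar t$, $\partial_vT\sim\partial_vt$, and $e^{iT}\sim e^{it}$.

\textup{(b)} If $E\sim0$, there is a non-negative operator $\Gamma\sim0$ such that
\begin{equation}\label{dom}
|(Eu,u')|\leq\|\Gamma^{1/2}u\|\,\|\Gamma^{1/2}u'\|
\end{equation}
and $|((\partial_v\Gamma)u,u)|\leq C\|u\|\,\|\Gamma^{1/2}u\|$ for all $u,u'$.

\textup{(c)} Let $T\sim t$ and $K\sim a\in\Sym$. Suppose that $\Im T\geq\eps$ and $\Im t\geq\eps$, where $\eps\in(0,1]$ may depend on the parameter. Then
\[
\tr(KT^{-1})=\tau(a/t)+O(\eps^{-d-4}\Lambda).
\]
\end{lemma}

\begin{proof}
Let $a\in\Sym$, and let $b(x,\xi)$ be any measurable function which is smooth in $\xi$ and vanishes for $|\xi|\geq C$. The kernel of $b(x,D)a(x,D)-(ba)(x,D)$ is
\[
\int\check b(x,w)\big[\check a(x-w,x-w-y)-\check a(x,x-w-y)\big]\,dw.
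\]
We have $|\check b(x,w)|\leq C_q\|b(x,\cdot)\|_{C^q}\jb w^{-q}$, and the same bound applies to $a(x-w,\cdot)-a(x,\cdot)$. Integrating over $y$, $x$ and $w$, in this order, we obtain for any $T\sim t$
\begin{equation}\label{prod}
|b(x,D)T-(bt)(x,D)|_q\leq C_q\Lambda\sup_x\|b(x,\cdot)\|_{C^{q+d+2}}.
\end{equation}

(a) The same computation with $b=\psi$ shows that $\psi\,a(x,D)\sim a$. The rule for products follows from \eqref{prod}, and the rule for $\partial_v$ is immediate. The kernel of $a(x,D)^*$ is $\check{\bar a}(y,x-y)$, which by \eqref{BV} differs negligibly from $\check{\bar a}(x,x-y)$.

For the exponential we may assume $t_\infty=0$. The norms $\sup\jb{x-y}^q|K(x,y)|$ with $q>d$ are submultiplicative up to a constant. Hence $e^{isT}-1$ is localized and band-limited for $0\leq s\leq1$. Put $V_s=1+\psi\,(e^{ist}-1)(x,D)\sim e^{ist}$. Then $R_s=\frac d{ds}V_s-iTV_s\sim0$ uniformly in $s$, so that $V_1-e^{iT}=\int_0^1e^{i(1-s)T}R_s\,ds$ is negligible.

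(b) The function $\gamma(x)=\int(|E(x,y)|+|E(y,x)|)\,dy$ is bounded, and its integral is $O(\Lambda)$. Hence $\Gamma=\psi\gamma\psi\sim0$. Since $E=\psi E\psi$, the Cauchy--Schwarz inequality gives \eqref{dom}. The other inequality follows from $\partial_v\Gamma=(\partial_v\psi)\gamma\psi+\psi\gamma(\partial_v\psi)$.

(c) The function $b=a/t$ satisfies $\|b(x,\cdot)\|_{C^{d+2}}\leq C\eps^{-d-3}$. By \eqref{prod} and \eqref{trace}, the operator
\[
\psi\,b(x,D)\,\psi\,T-K=\psi\big(b(x,D)T-K\big)\psi
\]
has trace norm $O(\eps^{-d-3}\Lambda)$. Multiply it by $T^{-1}$, which has norm at most $1/\eps$, and take traces.
\end{proof}

Let us call $T$ \emph{dissipative} if $T-c$ is of trace class for some $c\in\C$, and $\Im T\geq\eta$ for some $\eta>0$. No uniformity is required of $\eta$. For fixed $c$, these operators are invertible and form a convex set containing $c$. On this set there is a unique continuous branch of $\log\det(T/c)$ vanishing at $T=c$, and we define the \emph{phase} of $T$ by
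\[
\Phi(T)=\Im\log\det(T/c).
\]
It is invariant under unitary conjugation, and additive under direct sums of operators with the same $c$. Along a path which is differentiable in trace norm, one has $\frac d{ds}\log\det(T_s/c)=\tr(\dot T_sT_s^{-1})$. For this formula, and for the theorems of Lidskii and Weyl used next, see \cite{Si}.

\begin{lemma}\label{pleijel}
Let $T$ and $T+E$ be dissipative, and let $\Gamma\geq0$ be a trace class operator such that \eqref{dom} holds and $\tr(E(T+i\Gamma)^{-1})=0$. Suppose that, for some real numbers $\phi$ and $\Lambda'$,
\[
|\Phi(T+z\Gamma)-\phi|\leq\Lambda'\qquad\text{whenever }|z-i|\leq1/2.
\]
Then $|\Phi(T+E)-\phi|\leq C\Lambda'$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $T_0=T+i\Gamma$ and $Z=\Gamma^{1/2}T_0^{-1}\Gamma^{1/2}$. The function $\Phi(T+z\Gamma)$ is the imaginary part of a holomorphic function whose derivative at $z=i$ is $\tr Z$. The gradient estimate for harmonic functions gives $|\tr Z|\leq C\Lambda'$. Since $\Gamma\leq\Im T_0$,
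\[
Z^*Z\leq\Gamma^{1/2}(T_0^{-1})^*(\Im T_0)T_0^{-1}\Gamma^{1/2}=-\Im Z,
\]
so that $\|Z\|_2^2\leq C\Lambda'$.

By \eqref{dom} we can write $E-i\Gamma=\Gamma^{1/2}F\Gamma^{1/2}$ with $\|F\|\leq2$. Let $\zeta_j$ be the eigenvalues of $FZ$. By the theorems of Lidskii and Weyl,
\[
\sum\zeta_j=\tr\big((E-i\Gamma)T_0^{-1}\big)=-i\tr Z,\qquad\sum|\zeta_j|^2\leq4\|Z\|_2^2.
\]
The operators $T_s=T_0+s(E-i\Gamma)$, $0\leq s\leq1$, are dissipative, and $\det(T_sT_0^{-1})=\prod(1+s\zeta_j)$. No factor vanishes, and therefore
\[
\Phi(T+E)-\Phi(T_0)=\sum\Arg(1+\zeta_j),
\]
where $\Arg$ is the principal value. It remains to use $|\Arg(1+\zeta)-\Im\zeta|\leq C|\zeta|^2$.
\end{proof}

For a symbol with $\Im t\geq0$ which vanishes only on a null set, we put $\Phi_0(t)=\tau(\arg t-\arg t_\infty)$, the arguments being taken in $[0,\pi]$. The following proposition is the central step of the paper.

\begin{proposition}\label{phase}
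Let $t$ be a symbol with $\Im t\geq0$. Suppose that there are unit vectors $v_1,\dots,v_l$ and a constant $c_0>0$ such that everywhere
\begin{equation}\label{escape}
\max\big(\Im t,\ \partial_{v_1}\Re t,\dots,\partial_{v_l}\Re t\big)\geq c_0.
\end{equation}
Then $\Phi(T)=\Phi_0(t)+O(\Lambda)$ for every dissipative $T\sim t$.
\end{proposition}

\begin{proof}
By \eqref{escape}, the zeros of $t$ form a null set, and $\Im t_\infty\geq c_0$. We argue by induction on $l$.

\emph{The case $l=1$.} Put $v=v_1$. For a large constant $L$ we have $\partial_v\Re t+L\Im t\geq c_0$. Take $Q\sim(\partial_v\Re t+L\Im t-c_0/2)^{1/2}$. Then
\[
\partial_v\Re T+L\Im T-c_0/2-Q^*Q\sim0.
\]
If $\Gamma$ is associated with this operator by Lemma \ref{calc}(b), then $\partial_v\Re T+L\Im T\geq c_0/2-\Gamma$. Let $T'=T+z\Gamma\sim t$, where $|z-i|\leq1/2$, and regard $z$ as a further parameter. We have
\[
\Im T'\geq\Im T+\Gamma/2,\qquad\partial_v\Re T'\geq\partial_v\Re T-c_0/4-C\Gamma.
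\]
After enlarging $L$, we obtain
\begin{equation}\label{mourre}
\partial_v\Re T'+L\Im T'\geq c_0/4.
\end{equation}
By Lemma \ref{pleijel} with $E=0$, it suffices to prove the assertion for $T'$.

With $q=d+4$, put
\[
T_\eps=\sum_{j=0}^q\frac{(i\eps)^j}{j!}\partial_v^jT',\qquad t_\eps=\sum_{j=0}^q\frac{(i\eps)^j}{j!}\partial_v^jt.
\]
Then $T_\eps\sim t_\eps$ and $\Im T_\eps=\Im T'+\eps\,\partial_v\Re T'+O(\eps^2)$. By \eqref{mourre} there are constants $c,\eps_0\in(0,1)$ such that $\Im T_\eps\geq c\eps$ for $0<\eps\leq\eps_0$, and in the same way $\Im t_\eps\geq c\eps$. Moreover,
\[
\frac{dT_\eps}{d\eps}=i\partial_vT_\eps-i\frac{(i\eps)^q}{q!}\partial_v^{q+1}T',
\]
and the analogous identity holds for $t_\eps$.

The first term on the right does not contribute to the phase. Indeed, the path $s\mapsto e^{-isv\cdot x}T_\eps e^{isv\cdot x}$ is differentiable in trace norm by \eqref{trace}, and the determinant is constant along it. Hence $\tr((\partial_vT_\eps)T_\eps^{-1})=0$. Likewise, $\tau(\partial_vt_\eps/t_\eps)=\tau(\partial_v\log t_\eps)=0$. Lemma \ref{calc}(c) now gives
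\[
\Big|\frac d{d\eps}\big(\Phi(T_\eps)-\Phi_0(t_\eps)\big)\Big|\leq\eps^q\big|\tr\big((\partial_v^{q+1}T')T_\eps^{-1}\big)-\tau\big(\partial_v^{q+1}t/t_\eps\big)\big|\leq C\Lambda.
\]
As $\eps\to0$, we have $\Phi(T_\eps)\to\Phi(T')$, and $\Phi_0(t_\eps)\to\Phi_0(t)$ by dominated convergence. Finally, join $T_{\eps_0}$ and $t_{\eps_0}$ to $t_\infty$ by straight segments. Along them the imaginary parts are bounded below by a positive constant, so that the derivative of $\Phi-\Phi_0$ is again $O(\Lambda)$ by Lemma \ref{calc}(c). Both phases vanish at the endpoint, and the case $l=1$ follows.

\emph{The induction step.} Let $l\geq2$ and $\beta=\partial_{v_l}\Re t$. Choose smooth real functions such that
\begin{align*}
g_+&=1\ \text{ on }(-\infty,c_0/4],& g_+&=0\ \text{ on }[c_0/2,\infty),\\
g&=0\ \text{ on }(-\infty,c_0/2],& g&=\pi/2\ \text{ on }[3c_0/4,\infty),\\
g_-&=0\ \text{ on }(-\infty,3c_0/4],& g_-&=1\ \text{ on }[c_0,\infty).
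\end{align*}
The functions $w_+=g_+(\beta)g_+(\Im t)$, $w_-=g_-(\beta)$ and $\theta=g(\beta)$ belong to $\Sym$. Put
\[
t_\pm=t+iw_\pm^2,\qquad\tilde t=t+iw_+^2+iw_-^2.
\]
With a smaller constant, $t_+$ and $\tilde t$ satisfy \eqref{escape} for the single vector $v_l$, and $t_-$ satisfies it for $v_1,\dots,v_{l-1}$. Thus the proposition holds for these three symbols.

Where $w_+\neq0$ we have $w_-=0$ and $\theta=0$. Where $w_-\neq0$ we have $w_+=0$ and $\theta=\pi/2$. At all other points $t_\pm=\tilde t=t$. Consequently,
\begin{equation}\label{rot}
U(\theta)^*\begin{pmatrix}\tilde t&0\\0&t\end{pmatrix}U(\theta)=\begin{pmatrix}t_+&0\\0&t_-\end{pmatrix},\qquad U(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\end{equation}
and $\Phi_0(\tilde t)+\Phi_0(t)=\Phi_0(t_+)+\Phi_0(t_-)$.

Take self-adjoint operators $W_\pm\sim w_\pm$ and $\Theta\sim\theta$. The operator $\tilde T=T+iW_+^2+iW_-^2\sim\tilde t$ is dissipative, and $U(\Theta)$ is unitary. By \eqref{rot} and Lemma \ref{calc}(a),
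\[
U(\Theta)^*\begin{pmatrix}\tilde T&0\\0&T\end{pmatrix}U(\Theta)=\begin{pmatrix}T_+&0\\0&T_-\end{pmatrix}+E,\qquad E=\begin{pmatrix}0&E_1\\E_2&0\end{pmatrix},
\]
where $T_\pm\sim t_\pm$ and $E_1,E_2\sim0$. Being diagonal blocks of a dissipative operator, $T_+$ and $T_-$ are dissipative.

Let $\Gamma$ be the sum of the operators which Lemma \ref{calc}(b) associates with $E_1$ and $E_2$. Then $E$ satisfies \eqref{dom} with $\Gamma\oplus\Gamma$. The product of $E$ with a block diagonal operator has trace zero, and the induction hypothesis gives $\Phi(T_\pm+z\Gamma)=\Phi_0(t_\pm)+O(\Lambda)$ for $|z-i|\leq1/2$. Lemma \ref{pleijel}, applied to $T_+\oplus T_-$, therefore yields
\[
\Phi(\tilde T)+\Phi(T)=\Phi_0(t_+)+\Phi_0(t_-)+O(\Lambda)=\Phi_0(\tilde t)+\Phi_0(t)+O(\Lambda).
\]
Subtracting $\Phi(\tilde T)=\Phi_0(\tilde t)+O(\Lambda)$ completes the induction.
\end{proof}

We can now count eigenvalues. The kernel in the next theorem need not be localized or band-limited, which will allow us to cut the orbit space into pieces and move them apart.

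\begin{theorem}\label{core}
Let $k\in\Sym$ be real, with $|1+k|+|\nabla_\xi k|\geq c_0>0$. Let $K$ be a self-adjoint integral operator in $L^2(\R^d;\C^N)$ such that
\[
|K(x,y)|\leq C,\qquad\int|K(x,y)|\,dy\leq C,\qquad|K-k(x,D)|_0\leq C\Lambda.
\]
Then
\[
\Ncal(1+K)=\frac N{(2\pi)^d}\vol\{(x,\xi):1+k(x,\xi)<0\}+O(\Lambda).
\]
\end{theorem}

\begin{proof}
First let $B\sim b$ be self-adjoint, where $b$ is real, $b_\infty>0$ and $|b|+|\nabla_\xi b|\geq c>0$. We claim that
\begin{equation}\label{count}
\Ncal(B)=\tau(1_{\{b<0\}})+O(\Lambda).
\end{equation}
For all small $\eta>0$, the operator $B+\eta$ is invertible and has the same negative index as $B$. Treating $\eta$ as a parameter and letting it tend to $0$ at the end, we may assume that $B$ is invertible. Then $B+iB^2$ and $i-B$ are dissipative, and their symbols satisfy \eqref{escape} with the vectors $\pm e_1,\dots,\pm e_d$. For real $s\neq0$ we have $s+is^2=-is(i-s)$, and hence
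\[
\arg(s+is^2)-\arg(i-s)=\pi1_{\{s<0\}}-\pi/2.
\]
Diagonalizing $B$, we find $\Phi(B+iB^2)-\Phi(i-B)=\pi\Ncal(B)$. Similarly, $\Phi_0(b+ib^2)-\Phi_0(i-b)=\pi\tau(1_{\{b<0\}})$. Thus \eqref{count} follows from Proposition \ref{phase}.

Now take a self-adjoint $K_0\sim k$, and put $E=K-K_0$ and $\gamma(x)=\int|E(x,y)|\,dy$. Then $\gamma$ is bounded, $\int\gamma=O(\Lambda)$, and $\|E\|_2^2=O(\Lambda)$. Hence there is an operator $E'$ of rank $O(\Lambda)$ with $\|E-E'\|\leq1/4$. Let $g:\R\to[0,1]$ be smooth, with $g(0)=0$ and $g=1$ on $(-\infty,-1/4]$, and take $\Psi\sim g(k)$. Write $u=u_1+u_2$ with $u_1=\Psi u$. On the subspace defined by $E'u_2=0$, which has codimension $O(\Lambda)$, we have
\begin{align*}
|(Eu,u)|&\leq\|\gamma^{1/2}u_1\|^2+2\|\gamma^{1/2}u_1\|\,\|\gamma^{1/2}u_2\|+\tfrac14\|u_2\|^2\\
&\leq C\|\gamma^{1/2}u_1\|^2+\tfrac12\|u_2\|^2.
\end{align*}
Up to $O(\Lambda)$, the number $\Ncal(1+K)$ therefore lies between the negative indices of
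\[
B_\pm=1+K_0\pm\big(C\Psi^*\gamma\Psi+\tfrac12(1-\Psi)^*(1-\Psi)\big)\ \sim\ b_\pm=1+k\pm\tfrac12(1-g(k))^2.
\]
Where $k<-1/4$ we have $b_\pm=1+k$, and elsewhere $b_\pm\geq1/4$. Thus \eqref{count} applies to $B_\pm$, and $\{b_\pm<0\}=\{1+k<0\}$.
\end{proof}

\section{Compact group actions and charts on the orbit space}\label{sec4}

We turn to the geometry of $M/G$. For slices, orbit types and equivariant embeddings we refer to \cite{Bre}. We write $\Ocal_x$ for the orbit of $x$, and $[x]$ for the corresponding point of $M/G$. The distance in $M/G$ is the distance between orbits. On $M_\reg$ the orbit map is a Riemannian submersion, so that $\int_Mf=\int_{M/G}f(x)\vol\Ocal_x\,d[x]$ for invariant $f$.

\begin{lemma}\label{volumes}
Let $M$ be closed.
\begin{enumerate}
\item[(a)] $\vol(\Ocal_y\cap B(x,s))\leq Cs^\kappa$ for all $x\in M$, $y\in M_\reg$ and $s>0$.
\item[(b)] A ball of radius $s$ in $M/G$ has volume at most $Cs^d$, and at least $s^d/C$ if $s\leq1$.
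\item[(c)] $\omega(sh)\leq Cs^d\omega(h)$ for $s\geq1$ and $h\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use a standard argument of real algebraic geometry, compare \cite{YC}. By the Mostow--Palais theorem, $M$ embeds equivariantly into an orthogonal representation. Compact linear groups are real algebraic, so that the orbits form a semialgebraic family. By the area formula, the volume of a piece of $\Ocal_y$ is at most the sum of the volumes of its projections to the $\kappa$-dimensional coordinate planes, counted with multiplicity. By Sard's theorem, almost all fibers of these projections are finite. The finite members of a semialgebraic family have bounded cardinality, and (a) follows.

(b) A shortest geodesic between two orbits is normal to them. For $x\in M_\reg$ and $s\leq\operatorname{diam}M$, the ball around $[x]$ is therefore the image of a $d$-dimensional Euclidean ball of radius $s$ under a uniformly Lipschitz map. This gives the upper bound, which extends to all centers by density. For the lower bound, (a) gives $s^n\leq C\vol B(x,s)\leq Cs^\kappa\vol B([x],s)$.

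(c) If $h\leq\delta(x)<sh$, a shortest geodesic from $x$ to $M\setminus X$ contains a point $x'$ with $\delta(x')=h/2$. The ball $B([x'],h/2)$ is contained in $(\partial_hX/G)\cap B([x],2sh)$. Integrating over $[x]$ and using (b) twice, we obtain $h^d\vol(\{h\leq\delta<sh\}/G)\leq C(sh)^d\omega(h)$.
\end{proof}

\begin{definition}
A \emph{chart} of size $r\leq1$ is a smooth map $\sigma:Q\to M_\reg$, defined on an open cube $Q\subset\R^d$ of side $r$, such that $[\sigma]:z\mapsto[\sigma(z)]$ is a diffeomorphism onto an open subset of $M_\reg/G$, and all points $\sigma(z)$ have the same isotropy group.
\end{definition}

Given a chart, let $J_\sigma(z)\,dz$ be the image on $Q$ of the Riemannian measure of $G\sigma(Q)$. Identify the vectors in $W$ fixed by the isotropy group with $\C^N$. Then
\begin{equation}\label{unitary}
L^2(G\sigma(Q);W)^G\to L^2(Q;\C^N),\qquad u\mapsto J_\sigma^{1/2}\,u\circ\sigma,
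\end{equation}
is unitary. If $K$ is admissible with symbol $k$, we denote by $K_\sigma(z,z')$ the kernel into which \eqref{unitary} transforms the compression of $K$. For $\zeta\in\R^d$, let $L_\sigma(z)\zeta$ be the covector at $\sigma(z)$ which annihilates the orbit and is pulled back to $\zeta$ by $\sigma$. We put $k_\sigma(z,\zeta)=k(L_\sigma(z)\zeta)$.

\begin{proposition}\label{charts}
Let $Z$ be a compact subset of a connected Riemannian $G$-manifold $M$, with $d\geq1$. There is a finite or countable family of charts $\sigma_j:Q_j\to M_\reg$ of sizes $r_j$ with the following properties.
\begin{enumerate}
\item[(a)] $\sum_jr_j^{d-1}<\infty$. The sets $G\sigma_j(Q_j)$ cover $Z\cap M_\reg$, and lie in a compact subset of $M$.
\item[(b)] Uniformly in $j$,
\[
|d\sigma_j|+|L_{\sigma_j}|+r_j|\nabla L_{\sigma_j}|\leq C,\qquad J_{\sigma_j}(z)\geq C^{-1}\dist(z,\partial Q_j)^\kappa.
\]
\item[(c)] For every admissible family $K$ with symbol $k$ there is a constant $C$ such that, whenever $h\leq r_j$,
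\[
\iint_{Q_j\times Q_j}\Big|K_{\sigma_j}(z,z')-h^{-d}\check k_{\sigma_j}\Big(z,\frac{z-z'}h\Big)\Big|\,dz\,dz'\leq Ch\,r_j^{d-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, it suffices to show that every point $x_0$ has a neighborhood $Z$ for which the assertion holds. We prove this for all groups, manifolds and representations $W$ at once, by induction on the dimension and then on the number of components of the isotropy group $H=G_{x_0}$.

\emph{Step 1. Passage to a slice.} A neighborhood of $\Ocal_{x_0}$ has the form $G\times_HB$, where $B$ is a ball in the normal space $V$. Restriction to $B$, followed by multiplication with $\mu^{1/2}$ for a smooth positive $H$-invariant function $\mu$, is a unitary map from $L^2(G\times_HB;W)^G$ onto $L^2(B;W)^H$. Here $B$ carries the Euclidean metric.

Let $\mathfrak m$ be an $H$-invariant complement of the Lie algebra of $H$, and use the coordinates $(Y,v)\mapsto e^Yv$, with $Y\in\mathfrak m$ small. Let $\beta(Y)$ be an $H$-invariant cutoff function equal to $1$ near $0$. Since $u(e^Yv)=\rho(e^Y)u(v)$, the compression of $K$ acts on $L^2(B;W)^H$ by an $H$-equivariant kernel
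\[
K'(v,v')=\Big(\frac{\mu(v)}{\mu(v')}\Big)^{1/2}\int_{\mathfrak m}K\big((0,v),(Y,v')\big)\rho(e^Y)\beta(Y)\,dY+O(h^\infty).
\]
Here $K$ is written as in \eqref{adm}, and the last term comes from the rest of $G/H$. The substitution $Y=hY'$ shows that $K'$ is admissible for $(H,B)$, with symbol $k'(v,\eta)=k((0,v),(0,\eta))$.

If $\eta$ annihilates the $H$-orbit of $v$, then $(0,\eta)$ annihilates its $G$-orbit. A chart $\sigma$ for $(H,B)$ is thus a chart for $(G,M)$, with $K_\sigma=K'_\sigma$ and $k_\sigma=k'_\sigma$. The two functions $J_\sigma$ differ by the factor $\mu\circ\sigma$, the number $d$ is unchanged, and the principal $H$-orbits have dimension $\kappa'\leq\kappa$. It is therefore enough to treat a neighborhood of $0$ in $(H,B)$, and we write $K,k$ for $K',k'$.

Decompose $V=V_1\oplus V_0$ orthogonally, where $V_0=V^H$, and put $p=\dim V_1$, $l=\dim V_0$. Then $d-l=\dim V_1/H$. If $d=l$, then $V_1=0$. In this case the identity of a small cube is a chart, and (c) follows from \eqref{adm}.

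\emph{Step 2. The case $d-l\geq2$.} All isotropy groups in $M_1=\{0<|v_1|<2,\ |v_0|<2\}$ are proper subgroups of $H$. By induction, there are charts $\sigma_j$ for the compact subset $Z_1=\{1/2\leq|v_1|\leq1,\ |v_0|\leq1\}$ of $M_1$. Fix a small $r_*>0$. For each $r=2^{-i}r_*$, $i\geq0$, let $w$ run through a maximal $r$-separated subset of $\{w\in V_0:|w|\leq r_*\}$, which has $O(r^{-l})$ elements. The sets $w+rZ_1$ cover all principal orbits near $0$. We use the charts
\[
\sigma(z)=w+r\sigma_j(z/r),\qquad z\in rQ_j.
\]
Their sizes are $rr_j$, and (a) holds because $\sum_rr^{d-1-l}\sum_jr_j^{d-1}<\infty$. Property (b) follows from $L_\sigma(z)=L_{\sigma_j}(z/r)$ and $J_\sigma(z)=r^{\kappa'}J_{\sigma_j}(z/r)$.

For $h\leq r$, the kernels $r^{\dim V}K(w+rv,w+rv')$ are admissible on $M_1$ with $h/r$ in place of $h$, uniformly in $r$ and $w$. Their symbols are $k(w+rv,\eta)$. If $h\leq rr_j$, the integral in (c) for $\sigma$ is therefore at most $Cr^d(h/r)r_j^{d-1}=Ch(rr_j)^{d-1}$.

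\emph{Step 3. The case $d-l=1$.} Here the sum in Step 2 would diverge, and we use a single chart. The group $H$ is transitive on the unit sphere $S^{p-1}$ of $V_1$. This is also true for $p=1$, since $V_1^H=0$. Fix $e\in S^{p-1}$, and put
\[
\sigma(z)=se+y,\qquad z=(s,y)\in(0,r_*)\times(-r_*/2,r_*/2)^l.
\]
Then $L_\sigma$ is constant and $J_\sigma$ is a multiple of $s^{p-1}$, which gives (a) and (b). Property (c) will follow by integration from the estimate
\begin{equation}\label{radial}
\Big|K_\sigma(z,z')-h^{-d}\check k_\sigma\Big(z,\frac{z-z'}h\Big)\Big|\leq C_q\big(h+\jb{s/h}^{-2}\big)\,h^{-d}\jb{(z-z')/h}^{-q}.
\end{equation}
Note that it contains no term of order $h/s$.

Let $\Pi$ be the orthogonal projection onto $W^{H_e}$. For $\nu=ge\in S^{p-1}$, let $R(\nu)$ be the restriction of $\rho(g)$ to $W^{H_e}$. This is a smooth function of $\nu$, and
\[
K_\sigma(z,z')=(ss')^{\frac{p-1}2}\int_{S^{p-1}}\Pi\,K(se+y,s'\nu+y')R(\nu)\,d\nu.
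\]
The vector $a=se-s'\nu$ satisfies $|a|^2=(s-s')^2+ss'|\nu-e|^2$. Hence, for $j\geq0$,
\begin{multline}\label{moments}
(ss')^{\frac{p-1}2}h^{-p-l}\int_{S^{p-1}}|\nu-e|^j\jb{(a+y-y')/h}^{-q-p-j}\,d\nu\\
\leq C\big(h/\sqrt{ss'}\big)^jh^{-d}\jb{(z-z')/h}^{-q}.
\end{multline}
With $j=0$, this proves \eqref{radial} if $s\leq h$ or $|s-s'|\geq s/2$. It also shows that the term $hk_1$ in \eqref{adm} may be dropped. Assume from now on that $s>h$ and $|s-s'|<s/2$. With $j=2$, we see that all terms containing a factor $O(|\nu-e|^2)$ may be dropped, and in particular the region $|\nu-e|\geq1$.

In the remaining region write
\[
\nu=(1-|\theta|^2/2)e+(1-|\theta|^2/4)^{1/2}\theta,\qquad\theta\in V_1\cap e^\perp,\quad|\theta|=|\nu-e|<1.
\]
Then $\Pi R(\nu)\,d\nu=(1+\ell(\theta)+O(|\theta|^2))\,d\theta$, with $\ell$ linear. The vector $\tilde a=(s-s')e-\sqrt{ss'}\,\theta$ satisfies
\[
|\tilde a|=|a|,\qquad|\tilde a-a|\leq C\big(s|\theta|^2+|s-s'||\theta|\big)\leq C|a|^2/s.
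\]
Since $H$ fixes $y$ and is transitive on $S^{p-1}$, the function $\check k(y,\cdot)$ is radial in the $V_1$-variable. Moreover, $\check k(se+y,\cdot)-\check k(y,\cdot)$ is $O(s)$ in the Schwartz class. Replacing $a$ by $\tilde a$ in $\check k(se+y,(a+y-y')/h)$ therefore causes an error
\[
O\big(sh^{-1}|a-\tilde a|\,\jb{(a+y-y')/h}^{-\infty}\big)=O\big(h\,\jb{(a+y-y')/h}^{-\infty}\big),
\]
which is permitted by \eqref{moments}. We are left with
\[
(ss')^{\frac{p-1}2}h^{-p-l}\int_{|\theta|<1}\check k\Big(se+y,\frac{(s-s')e-\sqrt{ss'}\,\theta+y-y'}h\Big)\big(1+\ell(\theta)\big)\,d\theta.
\]
The contribution of $\ell$ vanishes by symmetry if the base point $se+y$ is replaced by $y$. By \eqref{moments} with $j=1$, it thus carries a factor $O(s\cdot h/s)=O(h)$. In the other term, extending the integration to all $\theta$ causes an error with a factor $O(h^2/s^2)$. Integration of $\check k$ over $V_1\cap e^\perp$ corresponds to restriction of $k$ to $\R e\oplus V_0$, so that the extended integral equals $h^{-d}\check k_\sigma(z,(z-z')/h)$. This proves \eqref{radial}.
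\end{proof}

Since $\sigma_j^*L_{\sigma_j}\zeta=\zeta$, property (b) implies that $|L_{\sigma_j}\zeta|$ is uniformly comparable to $|\zeta|$. Equivalently, the differentials of the maps $[\sigma_j]$ and their inverses are uniformly bounded. In particular, $J_{\sigma_j}(z)$ is comparable to $\vol\Ocal_{\sigma_j(z)}$.

\section{Computation of the leading term}

We return to the closed manifold of Section \ref{sec2}, and evaluate the negative indices of the comparison operators by transplanting them to $\R^d$.

\begin{proposition}\label{leading}
Let $f$ be a profile, and let $E$ be an invariant self-adjoint operator satisfying \eqref{Ebound}. Then
\[
d_\chi\,\Ncal\big(f(P)+E,L^2(X;W)^G\big)=c_\chi h^{-d}+O\big(h^{-d}(h+\omega(h))\big).
\]
\end{proposition}

\begin{proof}
If $N=0$, both $L^2(X;W)^G$ and $c_\chi$ vanish. Assume $N\geq1$, and put $\eps=h+\omega(h)$. Apply Proposition \ref{charts} with $Z=M$. Number the charts so that $r_1\geq r_2\geq\cdots$, and translate the cubes $Q_j$ so that they are disjoint. Put
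\[
U_j=[\sigma_j](Q_j),\qquad X_j=\big((X/G)\cap U_j\big)\setminus\bigcup_{i<j}U_i,\qquad Y_j=[\sigma_j]^{-1}(X_j),\qquad Y=\bigcup_jY_j.
\]
The charts define a bijection $z\mapsto[z]$ from $Y$ onto $(X\cap M_\reg)/G$, which changes measures by bounded factors. The maps \eqref{unitary} identify $L^2(X;W)^G$ with $L^2(Y;\C^N)$. The compression of $f(P)+E$ becomes an operator $1+K^\flat$. We extend the kernel $K^\flat$ by zero to $\R^d\times\R^d$, which does not affect the negative index. With $k=f(a_{2m})-1$, set
\[
k^\flat(z,\zeta)=\sum_{r_j\geq h}1_{Y_j}(z)\,k_{\sigma_j}(z,\zeta).
\]
We shall verify the hypotheses of Theorem \ref{core} after a dilation.

\emph{Size of the kernel.} Up to bounded factors and unitary identifications, $K^\flat(z,z')$ is
\[
(\vol\Ocal_x\vol\Ocal_y)^{1/2}\int_G\big(f(P)-1+E\big)(x,gy)\,\rho(g)\,dg,
\]
where $x,y\in M$ are the images of $z,z'$ under the charts and $dg$ is normalized Haar measure. By Lemma \ref{volumes}(a),
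\[
\vol\Ocal_y\int_G\jb{\dist(x,gy)/h}^{-\kappa-1}dg\leq Ch^\kappa.
\]
The same holds with $\vol\Ocal_x$, since $\dist(x,gy)=\dist(g^{-1}x,y)$. Taking the geometric mean, we obtain
\begin{equation}\label{size}
|K^\flat(z,z')|\leq C_qh^{-d}\jb{\dist([z],[z'])/h}^{-q}.
\end{equation}
For the part coming from $E$ there is an additional factor $\jb{\delta([z])/h}^{-q}$. By Lemma \ref{volumes}(b), it follows that $\int|K^\flat(z,z')|\,dz'\leq C$.

\emph{The cuts.} The cubes with $r_j<h$ have total volume at most $h\sum r_j^{d-1}=O(h)$. Each $\sigma_j$ extends to a Lipschitz map on $\overline{Q_j}$, and the boundary of $U_j$ in $M/G$ is contained in $[\sigma_j](\partial Q_j)$. The set $\Sigma=\bigcup_{r_j\geq h}[\sigma_j](\partial Q_j)$ can be covered by $C\sum(r_j/h)^{d-1}=O(h^{1-d})$ balls of radius $h$. Put $\delta_1=\min(\delta,\dist(\cdot,\Sigma))$ on $X/G$. By Lemma \ref{volumes}(b) and (c), we have $\vol\{\delta_1<sh\}\leq Cs^d\eps$ for $s\geq1$, and therefore
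\begin{equation}\label{layer}
\int_Y\jb{\delta_1([z])/h}^{-d-1}\,dz\leq C\eps.
\end{equation}
Let $z\in Y_j$ with $r_j\geq h$. The ball $B([z],\delta_1([z]))$ is connected, lies in $X/G$, and meets none of the boundaries of $U_1,\dots,U_j$. Since $\sigma_j$ is uniformly Lipschitz, we conclude that
\begin{equation}\label{inside}
B([z],\delta_1([z]))\subset X_j,\qquad\{z'\in\R^d:|z'-z|<c\,\delta_1([z])\}\subset Y_j.
\end{equation}

\emph{Variation of the symbol.} By Proposition \ref{charts}(b), $k^\flat$ vanishes for $|\zeta|\geq C$, and its $\zeta$-derivatives are bounded. Let $|w|\leq h$. If $z$ and $z+w$ lie in the same $Y_j$, the functions $k^\flat(z,\cdot)$ and $k^\flat(z+w,\cdot)$ differ by $O(h/r_j)$ in every $C^q$. Otherwise, by \eqref{inside}, either both functions vanish, or one of the two points lies in $Y$ and has $\delta_1\leq Ch$. Hence
\begin{equation}\label{varbound}
\int\|k^\flat(z+w,\cdot)-k^\flat(z,\cdot)\|_{C^q}\,dz\leq C_q\Big(\sum_jr_j^d\frac h{r_j}+\eps\Big)=O(\eps).
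\end{equation}
Since $f(s)$ vanishes only at $s=1$, and $f'(1)=1$, Euler's identity for $a_{2m}$ gives $|1+k^\flat|+|\nabla_\zeta k^\flat|\geq c_0>0$.

\emph{Approximation of the kernel.} We claim that
\begin{equation}\label{approx}
\iint\Big|K^\flat(z,z')-h^{-d}\check k^\flat\Big(z,\frac{z-z'}h\Big)\Big|\,dz\,dz'=O(\eps).
\end{equation}
The integrand vanishes for $z\notin Y$, and the points $z$ in cubes with $r_j<h$ contribute $O(h)$. Let $z\in Y_j$ with $r_j\geq h$. By \eqref{size}, \eqref{inside} and Lemma \ref{volumes}(b), the integral of either kernel over $z'\notin Y_j$ is $O(\jb{\delta_1([z])/h}^{-d-1})$. The integral over all $z'$ of the part coming from $E$ obeys the same bound. These contributions are covered by \eqref{layer}. What remains is at most $Ch\sum r_j^{d-1}$, by Lemma \ref{func} and Proposition \ref{charts}(c). This proves \eqref{approx}.

By \eqref{size}, \eqref{varbound} and \eqref{approx}, Theorem \ref{core} applies to the kernel $h^dK^\flat(hz,hz')$ and the symbol $k^\flat(hz,\zeta)$, with $\Lambda=h^{-d}\eps$ and with $(h,X)$ as the parameter. It gives
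\[
\Ncal(1+K^\flat)=\frac N{(2\pi h)^d}\sum_{r_j\geq h}\vol\{(z,\zeta)\in Y_j\times\R^d:a_{2m}(L_{\sigma_j}(z)\zeta)<1\}+O(h^{-d}\eps).
\]
Including the indices with $r_j<h$ changes the sum by $O(h)$. As $(z,\zeta)$ are canonical coordinates on $T^*(M_\reg/G)$, the complete sum is the Liouville volume in the definition of $c_\chi$.
\end{proof}

\section{Proof of the main result}

It remains to collect the estimates, and to show that they are optimal.

\begin{theorem}\label{main}
Let $M=\R^n$ and let $G\subset\mathrm O(n)$ be compact, or let $M$ be a closed connected Riemannian manifold with an isometric action of a compact Lie group $G$. Assume $d=\dim M/G\geq1$. Let $X\subset M$ be a bounded invariant open set, and $A_0$ an invariant symmetric classical pseudodifferential operator of order $2m>0$ satisfying \eqref{ell}. Then for each irreducible character $\chi$ there is a constant $C$ such that, for all $\lambda\geq1$,
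\begin{multline*}
\Big|N_\chi(\lambda)-\frac{d_\chi[\rho_{\chi|H_0}:1]}{(2\pi)^d}\vol\big([a_{2m}^{-1}((-\infty,1])\cap\Omega_0]/G\big)\,\lambda^{d/2m}\Big|\\
\leq C\Big(\lambda^{(d-1)/2m}+\lambda^{d/2m}\vol\big(\partial_{\lambda^{-1/2m}}X/G\big)\Big).
\end{multline*}
The same constant serves for all invariant open subsets of $X$.
\end{theorem}

\begin{proof}
For $N_\chi(\lambda-0)$ the estimate follows from \eqref{var} and Propositions \ref{compare} and \ref{leading}. Apply it at $\lambda'>\lambda$, use the monotonicity of $\omega$, and let $\lambda'$ decrease to $\lambda$.
\end{proof}

Since $\omega(h)\to0$ as $h\to0$, the remainder is $o(\lambda^{d/2m})$ for every $X$. Under mild conditions on the boundary, we obtain the following.

\begin{corollary}\label{cor}
\textup{(i)} One has $N_\chi(\lambda)=c_\chi\lambda^{d/2m}+O(\lambda^{(d-1)/2m})$ whenever $\omega(h)=O(h)$. This holds if $X=M$ is closed, if $X$ is a Lipschitz domain, or if $X$ satisfies \eqref{mink} and all orbits in $\partial X$ have dimension $\kappa$.

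\textup{(ii)} Under \eqref{mink} alone, $N_\chi(\lambda)=c_\chi\lambda^{d/2m}+O(\lambda^{(d-1/(\kappa+1))/2m})$.
\end{corollary}

\begin{proof}
We may assume that $M$ is closed.

(i) If $X=M$, then $\omega=0$. Near an orbit of dimension $\kappa$ the volumes of the principal orbits are bounded below, because the projection of a tubular neighborhood maps them onto that orbit. In the third case we therefore have $\omega(h)\leq C\vol\partial_hX$ for small $h$.

Let $X$ be a Lipschitz domain. In a coordinate patch in which $X$ lies above a Lipschitz graph, the vertical vector field $\Xi$ satisfies $\Xi\delta\geq c>0$ at almost all $x\in X$ near the boundary. Indeed, $\nabla\delta(x)$ is the direction of the geodesic coming from the nearest boundary point $x'$, and the ball $B(x,\delta(x))$ misses a downward cone of fixed aperture with vertex $x'$. The inequality is preserved by partitions of unity and, $\delta$ being invariant, by averaging over $G$. Hence there is a smooth invariant vector field with $\Xi\delta\geq1$ almost everywhere in some layer $\partial_{h_0}X$. For $h\leq h_0$, its flow at time $h$ maps $X$ into $X\setminus\partial_hX$. This map is equivariant and changes lengths by factors $1+O(h)$, so that it changes volumes in $M/G$ by factors $1+O(h)$. Thus $\omega(h)=O(h)$.

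(ii) Let $s>0$. The points $[\sigma_j(z)]$ with $\dist(z,\partial Q_j)\leq s$ fill a volume $O(s)$, by Proposition \ref{charts}(a). All other principal orbits have volume at least $cs^\kappa$, by Proposition \ref{charts}(b). Hence $\omega(h)\leq C(s+s^{-\kappa}\vol\partial_hX)$, and we take $s=h^{1/(\kappa+1)}$.
\end{proof}

For powers of the Euclidean Laplacian and trivial $G$, the estimate takes a scale invariant form.

\begin{theorem}\label{laplace}
Let $X\subset\R^n$ be any bounded open set, and let $N(\lambda)$ be the counting function of the Friedrichs extension of $(-\Delta)^m$ on $C_c^\infty(X)$. Then, for all $\lambda>0$,
\[
\Big|N(\lambda)-\frac{\vol B(0,1)}{(2\pi)^n}\vol X\,\lambda^{n/2m}\Big|\leq C_{n,m}\,\lambda^{n/2m}\vol\{x\in X:\dist(x,\partial X)<\lambda^{-1/2m}\}.
\]
\end{theorem}

\begin{proof}
As before, it suffices to treat $N(\lambda-0)$, and by scaling we may take $\lambda=h=1$. Proposition \ref{compare} and Lemma \ref{volumes}(c) hold on $\R^n$ with the same proofs, the functions of $P=(-\Delta)^m$ now being Fourier multipliers. Let $(f,E')$ be $(f_+,0)$ or $(f_-,E)$, and put
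\[
K=1_X\big(f(P)-1+E'\big)1_X,\qquad k(x,\xi)=1_X(x)\big(f(|\xi|^{2m})-1\big),\qquad\Lambda=\omega(1).
\]
For $|w|\leq1$, the symmetric difference of $X$ and $X+w$ has volume at most $2\Lambda$, so that $k\in\Sym$. Moreover, $|K-k(x,D)|_0\leq C\int_X\jb{\delta(x)}^{-n-1}dx\leq C\Lambda$. Now apply Theorem \ref{core}, with $X$ as the parameter.
\end{proof}

\begin{remark}
The term $\lambda^{(d-1)/2m}$ in Theorem \ref{main} cannot be improved for any $G\subset\mathrm O(n)$ and any $\chi$ with $[\rho_{\chi|H_0}:1]\neq0$. Consider the Laplacian on the round sphere $S^n$, or the Dirichlet Laplacian on the $G$-invariant hemisphere. Stereographic projection turns the latter into an invariant operator on the unit ball of $\R^n$. In both cases $N_\chi$ is constant between consecutive numbers $j(j+n-1)$, while $c_\chi\lambda^{d/2}$ increases there by an amount comparable to $\lambda^{(d-1)/2}$.
\end{remark}

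The last example shows that the second term in Theorem \ref{main} is attained as well, and that the exponent in Corollary \ref{cor}(ii) is optimal.

\begin{proposition}\label{example}
Let $p=\kappa+1\geq2$ and $d\geq2$. Let $G=\mathrm{SO}(p)$ act on the first factor of $\R^p\times\R^{d-1}$, let $A_0=-\Delta$, and let $\chi$ be trivial. There is a bounded connected invariant open set $X$ satisfying \eqref{mink} and $0\notin\partial X$ such that, for $\lambda=4^i$ and all large $i$,
\[
c_\chi\lambda^{d/2}-N_\chi(\lambda)\geq c\,\lambda^{(d-1/p)/2}(\log\lambda)^{-2/p}\geq c'\lambda^{d/2}\omega(\lambda^{-1/2}),
\]
with constants $c,c'>0$.
\end{proposition}

\begin{proof}
Put $I=(1,2)^{d-1}$, $r_i=(2^{-i}i^{-2})^{1/p}$, and
\[
X=\big(\{0<|x|<1\}\times I\big)\setminus\bigcup_{i\geq1}\{(x,y):|x|\leq r_i,\ y_1\in2^{-i}\Z\}.
\]
This set is open and connected. If $2^{-i}\geq h$, the $h$-neighborhood of the slits of the $i$-th generation has volume at most $C2^ir_i^ph=Ch/i^2$. The other slits and the axis lie in $\{|x|\leq h^{1/p}\}$. This proves \eqref{mink}. In the orbit space we have $\vol(X/G)=1$ and
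\[
\omega(2^{-i})\leq C\Big(r_i+\sum_{j\leq i}2^{j-i}r_j\Big)=O(r_i).
\]

Let $\lambda=4^i$. Inserting a Neumann condition on $|x|=r_i$, and deleting the slits in $\{|x|>r_i\}$, can only increase $N_\chi(\lambda)$. The inner part has no spectrum below $\pi^24^i$, by the Poincar\'e inequality in $y_1$. In the outer part the variables separate. After conjugation with $s^{(p-1)/2}$, the radial operator on $(r_i,1)$ becomes $-\partial_s^2+(p-1)(p-3)/(4s^2)$. Its first eigenvalue is non-negative. By interlacing with the Dirichlet problem, its $(j+1)$-st eigenvalue is at least $\pi^2j^2(1-r_i)^{-2}-r_i^{-2}$. Bounding the number of lattice points with positive coordinates by the corresponding volume, we get
\[
N_\chi(\lambda)\leq c_\chi(1-r_i)(\lambda+r_i^{-2})^{d/2}+C\lambda^{(d-1)/2}.
\]
Both $r_i^{-2}\lambda^{-1}$ and $\lambda^{-1/2}$ are $o(r_i)$. Hence $c_\chi\lambda^{d/2}-N_\chi(\lambda)\geq\frac12c_\chi r_i\lambda^{d/2}$ for large $i$, as asserted.
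\end{proof}

\begin{remark}
These domains satisfy all hypotheses of the main theorem of \cite{CR} (Theorem 8 in the arXiv version of October 2007). For $p\geq5$ their remainder is larger than the one stated there. The discrepancy arises in the proof of Lemma 10 of that version, where the density of the reduced phase space volume, which is comparable to $1/\vol\Ocal_x$, is taken to be bounded near $\partial X$. This fails when $\partial X$ meets the axis, even if $0\notin\partial X$.
\end{remark}

\end{document}
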